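\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Mpl}{\mathcal{M}^+}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\esup}{ess\,sup}

\allowdisplaybreaks

\begin{document}

\title[Arbitrarily many Hardy and Copson operators]{Weighted inequalities involving arbitrarily many Hardy, Copson and totally positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

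\begin{abstract}
We characterize weighted inequalities that have any number of iterated Hardy and Copson operators on each side. The operators may come in any order and may carry Oinarov kernels, all exponents range over $(0,\infty]$, and the weights may be replaced by $\sigma$-finite measures. The best constant is equivalent to an explicit iterated integral, given by the same formula for all exponents. With one operator on each side, this covers the seven cases of a theorem of Gogatishvili, Pick and \"Unver. With two, it settles the embeddings between $G\Gamma$ spaces in the non-convex case, which had been left open. The discretization requires only that the kernels be totally positive of order two, up to a constant. We therefore also obtain a discrete characterization for all such kernels, and a two-weight criterion of Muckenhoupt type for a single one, for instance for the Laplace transform.
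\end{abstract}

\maketitle

\section{Introduction}

In 1972, Muckenhoupt \cite{Mu} showed that the two-weight $L^p$ inequality for the Hardy operator $f\mapsto\int_0^tf$ is decided by one explicit quantity. Criteria of this kind are now known for all exponents, for the Copson operator $f\mapsto\int_t^\infty f$, and for versions of both operators with Oinarov kernels; see \cite{KPS,Oi,Kr}. The theory of function spaces leads to harder inequalities, in which such operators are iterated or stand on both sides. The basic two-sided example is
\begin{equation}\label{GPU}
\bigg(\int_0^{\infty}\bigg(\int_0^t f^r v\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}
\le C\bigg(\int_0^{\infty}\bigg(\int_t^{\infty}f\bigg)^{p}w(t)\,dt\bigg)^{\frac1p}.
\end{equation}
It describes the embeddings and pointwise multipliers between weighted Copson and Ces\`aro spaces, a problem that goes back to Bennett \cite{Be} and Grosse-Erdmann \cite{Gr}. Duality solves it when $r\le q$ \cite{CGMP,GMU}. Gogatishvili, Pick and \"Unver \cite[Theorem~2.1]{GPU} solved it for all $0<r\le1$ and $0<p,q<\infty$. Their answer has seven cases, according to the order of the exponents.

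Other configurations have been treated one at a time. The inequality with a Hardy operator on each side is characterized in \cite{GU}, and both results are carried over to local Morrey-type spaces in \cite{GSU}, for finite exponents. Two iterated operators on the left and none on the right are studied, for example, in \cite{PS,KP}. Multipliers between abstract Ces\`aro spaces are computed in \cite{KT}. The furthest two-sided result known to us is that of Gogatishvili, Mihula, Pick, Tur\v{c}inov\'a and \"Unver \cite{GMPTU} on embeddings between $G\Gamma$ spaces, where two operators stand on each side. It covers the convex range of the outer exponents and leaves the other range open.

In this paper we treat all configurations at once. We allow $m$ operators on one side and $n$ on the other, each of Hardy or Copson type, each with its own kernel, measure and exponent in $(0,\infty]$. This includes sums, supremum operators and restrictions to monotone functions. Theorem~\ref{T:main} gives the best constant, up to equivalence, as an explicit iterated integral. No relation between the exponents and no non-degeneracy of the data is assumed.

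The discretization behind this theorem uses only one property of the kernels, total positivity of order two \cite{Kar}, and it needs that property only up to a constant. Theorem~\ref{T:discrete} is a discrete characterization in this generality. For one operator between Lebesgue spaces, Theorem~\ref{T:single} turns it into a closed formula. This one formula applies to Oinarov kernels, to the Hardy--Steklov operators of \cite{HS}, and to the Laplace transform. For the Laplace transform, Bloom \cite{Bl} found sufficient conditions and necessary conditions, which match in special cases. We know of no earlier characterization for two arbitrary weights.

The proof has three steps. First, each side of the inequality is shown to be equivalent to a mixed norm built on nested partitions of the half-line into intervals. Second, any two such norms are rewritten on the same nested partitions, where H\"older's inequality gives the embedding constant exactly. Third, the partitions are replaced by explicit measures.

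Several earlier ideas enter. The first and third steps extend the blocking technique \cite{Gr} and the method of discretization and antidiscretization \cite{GHS,GP,EGO,GPU}. In particular, intervals on which one of two monotone functions is nearly constant come from \cite{GP,EGO}. Lemma~\ref{L:block} is a form of Kalton's shift property \cite{Kal}. The second step is modelled on Schreier's refinement theorem for groups. The measure $\kappa^q\nu$ in Theorem~\ref{T:single} is the maximum likelihood measure used by Shtarkov \cite{Sh} in coding theory.

The results are stated in Section~\ref{S:main} and applied to $G\Gamma$ spaces in Section~\ref{S:app}. Section~\ref{S:back} contains the lemmas on mixed norms and on families of intervals. Section~\ref{S:disc} discretizes one side of the inequality, and Section~\ref{S:proofs} completes the proofs.

We write $\Rp=(0,\infty)$, and $\Mpl$ is the set of Borel functions $\Rp\to[0,\infty]$. The given measures are $\sigma$-finite Borel measures. Weights and kernels are Borel functions with values in $[0,\infty)$. The quasi-norm of $L^p(\mu)$ is $\|\cdot\|_{p,\mu}$, and $\delta_b$ is the unit mass at $b$. A single point counts as an interval. Our conventions are $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$ and $x/y=x\cdot(1/y)$. For $p,q\in(0,\infty]$ we define $\rho(p,q)\in[q,\infty]$ by
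\[
\frac1{\rho(p,q)}=\max\Big\{\frac1q-\frac1p,\,0\Big\}.
\]
Unless stated otherwise, the constants in $\lesssim$ and $\approx$, and the bound in the phrase ``boundedly many'', depend only on the numbers $m,n,\sigma,D$ introduced below.

\section{Main results}\label{S:main}

Fix $\sigma\in(0,1]$ and $D\ge1$. A kernel $k$ on $\Rp\times\Rp$ belongs to the class $\TP$ if
\begin{equation}\label{TP}
k(t,s')\,k(t',s)\le D\,k(t,s)\,k(t',s')\qquad\text{for } s\le s',\ t\le t'.
\end{equation}
Examples with $D=1$ are $e^{-s/t}$, $(s+t)^{-c}$ with $c>0$, $F(t-s)$ with $F$ log-concave, and $\chi_{[a(t),b(t)]}(s)$ with $a,b$ non-decreasing.

We say that $k$ is of \emph{Hardy type} if $k(t,s)=0$ for $s>t$ and
\begin{equation}\label{Oin}
\max\{k(t,x),k(x,s)\}\le k(t,s)\le D\max\{k(t,x),k(x,s)\}\qquad\text{for } s\le x\le t.
\end{equation}
This is Oinarov's condition \cite{Oi} in its monotone form. We say that $k$ is of \emph{Copson type} if $k(1/t,1/s)$ is of Hardy type. The simplest examples are $\chi_{\{s\le t\}}$ and $\chi_{\{s\ge t\}}$. Kernels of both types belong to $\TP$. Indeed, for Hardy type the left side of \eqref{TP} vanishes unless $s\le s'\le t\le t'$. In that case its first factor is at most the smaller of $k(t,s)$ and $k(t',s')$, and its second factor is at most $D$ times the larger.

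\begin{defi}
A \emph{chain} of length $m\ge0$ consists of exponents $p_0,\dots,p_m\in[\sigma,\infty]$, measures $\mu_0,\dots,\mu_m$, weights $w_0,\dots,w_m$ and kernels $k_1,\dots,k_m$. For $h\in\Mpl$ and $1\le i\le m$ put
\[
T_ih(t)=\|k_i(t,\cdot)\,w_{i-1}h\|_{p_{i-1},\mu_{i-1}},\qquad
N_m(h)=\|w_mh\|_{p_m,\mu_m},\qquad N_{i-1}(h)=N_i(T_ih).
\]
Further, put
\[
\vp_i(s)=N_i\big(k_i(\cdot,s)\big),\qquad \vp_{m+1}=1,\qquad \Omega_i=\{0<\vp_i<\infty\},\qquad\Omega_{m+1}=\Rp.
\]
Let $\psi_i(s)=N_i(\chi_{[s,\infty)})$ if $k_i$ is of Hardy type, and $\psi_i(s)=N_i(\chi_{(0,s]})$ if it is of Copson type.
\end{defi}

Consider a second chain, of length $n$, with exponents $q_0,\dots,q_n\in[\sigma,\infty]$. Its other data carry a tilde. We assume that $\mu_0=\wt\mu_0=\mu$. This loses nothing, since one can pass to $\mu_0+\wt\mu_0$ and adjust $w_0$ and $\wt w_0$. Our subject is the inequality
\begin{equation}\label{main}
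\big\|\wt w_n\,\wt T_n\cdots\wt T_1f\big\|_{q_n,\wt\mu_n}\le C\,\big\|w_m\,T_m\cdots T_1f\big\|_{p_m,\mu_m},\qquad f\in\Mpl,
\end{equation}
and $C=\sup\{\wt N_0(f):N_0(f)\le1\}\in[0,\infty]$ denotes its best constant. Put
\[
\Omega=\Omega_1\cap\wt\Omega_1,\qquad
g(s)=\frac{\wt w_0(s)\,\wt\vp_1(s)}{w_0(s)\,\vp_1(s)}\;\mu(\{s\})^{-1/\rho(q_0,p_0)},
\]
where the last factor is $1$ if $q_0\le p_0$. Outside $\Omega$, the function $g$ takes only the values $0$ and $\infty$. We number the pairs $(i,j)$ with $0\le i\le m$ and $0\le j\le n$ by
\begin{equation}\label{index}
l=i(n+1)+j\in\{0,\dots,d\},\quad d=(m+1)(n+1)-1,\qquad\text{and put}\quad\rho_l=\rho(p_i,q_j).
\end{equation}

Suppose first that all kernels are of Hardy or Copson type. Then the functions $\vp_i,\psi_i,\wt\vp_j,\wt\psi_j$ are monotone. An open interval $J=(a,b)\subset\Omega$ is called \emph{regular} if each of them is either positive and finite on $J$, or identically $0$ on $J$, or identically $\infty$ on $J$. There are at most $4(m+n)+1$ maximal regular intervals. For each of these functions $\vp$, and for locally finite measures $\alpha,\beta$ on $J$, define measures on $J$ by
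\begin{align*}
d\lambda[\vp](t)&=\frac{|d\vp|(t)}{\max\{\vp(t-),\vp(t+)\}}\qquad(\lambda[\vp]=0\text{ if $\vp\equiv0$ or $\vp\equiv\infty$ on $J$}),\\
d(\alpha\diamond\beta)(t)&=\Big[\sup_{a<s<t}e^{-\alpha([s,t))}\big(1-e^{-\beta([s,t))}\big)\Big]\,d\alpha(t).
\end{align*}
Let $\lambda_i=\lambda[\vp_i]$ if $\vp_i=\psi_i$, as happens for the plain Hardy and Copson kernels, and $\lambda_i=\lambda[\vp_i]\diamond\lambda[\psi_i]$ otherwise. Put
\[
\alpha_i=(\cdots(\lambda_1\diamond\lambda_2)\diamond\cdots)\diamond\lambda_i\quad(1\le i\le m),\qquad\alpha_{m+1}=0,
\]
and define $\beta_1,\dots,\beta_n$ from the second chain in the same way. On $(a,b]$ let $\gamma_0=\mu|_J$ and, with $l$ as in \eqref{index},
\[
\gamma_l=\delta_b+\begin{cases}
\alpha_1+\beta_j&\text{if } i=0,\ j\ge1,\\
\alpha_i&\text{if } i\ge1,\ j=0,\\
\alpha_{i+1}+\alpha_i\diamond\beta_j&\text{if } i\ge1,\ j\ge1.
\end{cases}
\]
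Finally, let $G_0=g$ and, for $t\in(a,b]$ and $1\le l\le d$,
\begin{equation}\label{G}
G_l(t)=\bigg(\int_{(a,t]}\Big[e^{-\gamma_l([s,t))}\,G_{l-1}(s)\Big]^{\rho_{l-1}}d\gamma_{l-1}(s)\bigg)^{\frac1{\rho_{l-1}}},
\qquad A(J)=\|G_d\|_{\rho_d,\gamma_d},
\end{equation}
with an essential supremum when $\rho_{l-1}=\infty$.

\begin{thm}\label{T:main}
Let every kernel in \eqref{main} be of Hardy or Copson type. If the functions $\vp_i,\psi_i,\wt\vp_j,\wt\psi_j$ are positive and finite, then \eqref{main} holds if and only if $A(\Rp)<\infty$, and
\[
C\approx A(\Rp).
\]
Without this assumption, $C\approx\sum_JA(J)+\|g\chi_Z\|_{\rho_0,\mu}$, where $J$ runs through the maximal regular intervals and $Z$ is the complement of their union.
\end{thm}

The equivalence is uniform over all exponents in $[\sigma,\infty]$. For \eqref{GPU}, the seven cases of \cite{GPU} become one.

\begin{cor}\label{C:GPU}
Let $0<r\le1$ and $0<p,q<\infty$, and let $W(t)=\int_0^tw$ and $U(t)=\int_t^\infty u$ be positive and finite on $\Rp$. Put $V_r(t)=\|v^{1/r}\chi_{(0,t)}\|_{\rho(1,r),ds}$, $d\alpha=\frac{w}{pW}\,dt$, $d\beta=\frac u{qU}\,dt$, and
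\begin{align*}
\theta(t)&=\frac{w(t)}{pW(t)}\,\sup_{0<s<t}\Big(\frac{W(s)}{W(t)}\Big)^{\frac1p}\bigg(1-\Big(\frac{U(t)}{U(s)}\Big)^{\frac1q}\bigg),\\
F(t)&=W(t)^{-\frac1p}\,\big\|U^{\frac1q}V_r\,\chi_{(0,t)}\big\|_{\rho(1,q),\alpha+\beta}\qquad(0<t\le\infty).
\end{align*}
Then the best constant in \eqref{GPU} satisfies
\[
C\approx\Big\|\,t\mapsto\big\|s\mapsto e^{-\int_s^t\theta}F(s)\chi_{(0,t]}(s)\big\|_{\rho(p,r),\,\alpha+\delta_\infty}\Big\|_{\rho(p,q),\,\theta\,dt+\delta_\infty}.
\]
\end{cor}

For general kernels in $\TP$ we need two more definitions.

\begin{defi}\label{D:block}
An \emph{interval of} a Borel set $E$ is its intersection with an interval. A \emph{partition} of $E$ is a countable family of disjoint nonempty intervals of $E$, called \emph{cells}, with union $E$. A \emph{tower} is a sequence of partitions $\cP_1,\dots,\cP_d$, each of which refines the next; we put $\cP_{d+1}=\{E\}$. Given a measure $\mu$ and exponents $p_0,\dots,p_d$, the \emph{block functional} of the tower is $X(h)=x_E$, where
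\[
x_P=\|h\chi_P\|_{p_0,\mu}\quad(P\in\cP_1),\qquad
x_P=\big\|(x_{P'})_{P'\in\cP_l,\,P'\subset P}\big\|_{\ell^{p_l}}\quad(P\in\cP_{l+1},\ 1\le l\le d).
\]
We write $X^\#$ for the same functional with $\mu$ replaced by counting measure.
\end{defi}

\begin{defi}\label{D:disc}
Let $\eps=6^{-1/\sigma}D^{-1}$ and fix $1\le i\le m$. For $s,s'\in\Omega_i$ put $e_s=k_i(\cdot,s)/\vp_i(s)$ and
\[
\omega(s,s')=N_i(\min\{e_s,e_{s'}\}),\qquad L_s(t)=N_i(e_s\chi_{(0,t]}),\qquad R_s(t)=N_i(e_s\chi_{[t,\infty)}).
\]
A map $\tau_i\colon\Omega_i\to\Omega_{i+1}$ is \emph{discretizing} if there is a partition of $\Omega_i$, with a \emph{marked point} $s_Q$ in each cell $Q$, such that
\begin{itemize}
\item[(a)] $\omega(s_Q,s_{Q'})<\eps$ for $Q\ne Q'$;
\item[(b)] $\omega(s,s_Q)\ge\eps^2$ for $s\in Q$;
\item[(c)] $\tau_i$ has a constant value $t_Q$ on $Q$, and $\min\{L_{s_Q}(t_Q),R_{s_Q}(t_Q)\}\ge3^{-1/\sigma}$.
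\end{itemize}
\end{defi}

Discretizing maps always exist and are non-decreasing (Theorem~\ref{T:blockform}). Let $\cP_i$ be the partition of $\Omega$ into the level sets of $\tau_i\circ\dots\circ\tau_1$, let $\cP_{m+1}=\{\Omega\}$, and define $\wt\cP_j$ likewise. Let $\pi_0$ be the identity of $\Omega$, and for $1\le i\le m$ let $\pi_i$ map each cell of $\cP_i$ to one of its points. We write $\cS\sqcap\cS'$ for the family of nonempty sets $I\cap I'$ with $I\in\cS$ and $I'\in\cS'$. With $l$ as in \eqref{index}, the partitions
\begin{equation}\label{R}
\cR_l=\cP_i\quad(j=0),\qquad \cR_l=\cP_{i+1}\sqcap\pi_i^{-1}\wt\cP_j\quad(j\ge1),\qquad 1\le l\le d,
\end{equation}
form a tower on $\Omega$.

\begin{thm}\label{T:discrete}
Let every kernel in \eqref{main} belong to $\TP$. Let $X_{\cR}$ be the block functional of the tower \eqref{R} with measure $\mu$ and exponents $\rho_0,\dots,\rho_d$. Then, for every choice of the maps $\tau_i,\wt\tau_j,\pi_i$,
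\[
C\approx X_{\cR}(g)+\|g\chi_{\Rp\setminus\Omega}\|_{\infty,\mu}.
\]
\end{thm}

For a single operator no partition is needed.

\begin{thm}\label{T:single}
Let $k\in\TP$, $1\le p<\infty$, $0<q<\infty$, and let $\mu,\nu$ be measures. Put
\[
\vp(s)=\|k(\cdot,s)\|_{q,\nu},\qquad \vp^*(t)=\|k(t,\cdot)\|_{p',\mu},\qquad
\kappa(t)=\sup_{s:\,0<\vp(s)<\infty}\frac{k(t,s)}{\vp(s)}.
\]
If $f\mapsto\int k(\cdot,s)f(s)\,d\mu(s)$ is bounded from $L^p(\mu)$ to $L^q(\nu)$, then $\vp<\infty$ $\mu$-a.e. When $\vp<\infty$ $\mu$-a.e., the norm $C$ of this operator satisfies
\[
C\approx\big\|\vp^*/\kappa\big\|_{\rho(p,q),\,\kappa^q\nu},
\]
with constants depending only on $p$, $q$ and $D$.
\end{thm}

For the Hardy operator $\kappa(t)=\nu([t,\infty))^{-1/q}$, and we recover the classical conditions of Muckenhoupt and Maz'ya. After the substitution $t\mapsto1/t$ the theorem applies to $k(t,s)=e^{-st}$. For example, let $1<p\le q<\infty$, and let $\mu,\nu\ne0$ have finite Laplace transforms on $\Rp$. Then the norm of $f\mapsto\int e^{-st}f(s)\,d\mu(s)$ from $L^p(\mu)$ to $L^q(\nu)$ is equivalent to
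\[
\esup_{t>0}\ \inf_{s>0}\ e^{st}\bigg(\int e^{-qsx}\,d\nu(x)\bigg)^{\frac1q}\bigg(\int e^{-p'tx}\,d\mu(x)\bigg)^{\frac1{p'}},
\]
where the essential supremum is taken with respect to $\nu$.

\begin{rem}
Condition \eqref{TP} cannot be dropped. For $k(t,s)=(1+|t-s|)^{-1}$, Lebesgue measure and $p=q=2$, we have $\vp^*\approx\kappa\approx1$, but the operator is unbounded.

Our results have two limitations. As in \cite{GPU}, best constants are determined only up to equivalence. For kernels in $\TP$ that are not of Hardy or Copson type, we remove the partitions from the criterion only in the situation of Theorem~\ref{T:single}.
\end{rem}

\section{Embeddings between $G\Gamma$ spaces}\label{S:app}

Consider a non-atomic $\sigma$-finite measure space of total measure $b\in(0,\infty]$. Let $0<r,q<\infty$, and let $v,w$ be positive weights on $(0,b)$ with $V(t)=\int_0^tv<\infty$ for $t<b$. The space $G\Gamma(r,q;w,v)$ is defined by the functional
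\[
\bigg(\int_0^b\bigg(\frac1{V(t)}\int_0^t(f^*)^rv\bigg)^{\frac qr}w(t)\,dt\bigg)^{\frac1q},
\]
where $f^*$ is the non-increasing rearrangement of $f$. We associate with it the functions
\[
\Phi(s)=\bigg(\int_0^b\min\Big\{1,\frac{V(s)}{V(t)}\Big\}^{\frac qr}w(t)\,dt\bigg)^{\frac1q},\qquad
\Psi(s)=\bigg(\int_s^bV^{-\frac qr}w\bigg)^{\frac1q}.
\]
We assume that $\Phi$ is finite on $(0,b)$, since otherwise the space is trivial. The embedding
\begin{equation}\label{emb}
G\Gamma(r_1,q_1;w_1,v_1)\hookrightarrow G\Gamma(r_2,q_2;w_2,v_2)
\end{equation}
is characterized in \cite{GMPTU} for $q_1\le q_2$. The next theorem has no such restriction.

\begin{thm}\label{T:GGamma}
Let $0<r_1,r_2,q_1,q_2<\infty$. On $J=(0,b)$ put
\[
\alpha_1=\lambda[\Phi_1],\qquad\alpha_2=\alpha_1\diamond\lambda[\Psi_1],\qquad
\beta_1=\lambda[\Phi_2],\qquad\beta_2=\beta_1\diamond\lambda[\Psi_2].
\]
Let $G_0=\Phi_2/\Phi_1$, $\rho_0=\infty$, $d\gamma_0=dt$, and
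\[
\begin{array}{c|c|c}
l&\rho_l&\gamma_l-\delta_b\\\hline
1&r_2&\alpha_1+\beta_1\\
2&q_2&\alpha_1+\beta_2\\
3&\infty&\alpha_1\\
4&\rho(r_1,r_2)&\alpha_2+\alpha_1\diamond\beta_1
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
l&\rho_l&\gamma_l-\delta_b\\\hline
5&\rho(r_1,q_2)&\alpha_2+\alpha_1\diamond\beta_2\\
6&\infty&\alpha_2\\
7&\rho(q_1,r_2)&\alpha_2\diamond\beta_1\\
8&\rho(q_1,q_2)&\alpha_2\diamond\beta_2
\end{array}
\]
Define $A(J)$ by \eqref{G} with $d=8$. Then \eqref{emb} holds if and only if $A(J)<\infty$, and the norm of the embedding is equivalent to $A(J)$.
\end{thm}

\begin{proof}
For each space take the chain with exponents $(\infty,r,q)$, measures $dt$, $v\,dt$ and $V^{-q/r}w\,dt$ on $(0,b)$, unit weights, and kernels $k_1=\chi_{\{s\ge t\}}$, $k_2=\chi_{\{s\le t\}}$. Up to null sets, $T_1h(t)=\esup_{[t,b)}h$ runs through all non-increasing functions on $(0,b)$, and hence through all rearrangements. So the norm of \eqref{emb} is the best constant in \eqref{main}. Here $\vp_1=\psi_1=\Phi$ and $\vp_2=\psi_2=\Psi$, and the maximal regular interval $(0,b)$ carries $\mu$. Theorem~\ref{T:main} with $m=n=2$ gives the result.
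\end{proof}

\begin{rem}
With $m=n=1$ and measures concentrated on $\mathbb N$, Theorem~\ref{T:main} describes the pointwise multipliers between any two weighted Ces\`aro or Copson sequence spaces. This includes the range $q_0>p_0$, which is trivial for functions but not for sequences. With $n=0$ and $q_0=1$, it describes the K\"othe dual of the space defined by $N_0$.
\end{rem}

\section{Background material}\label{S:back}

In this section all exponents lie in $[\sigma,\infty]$. Constants may also depend on the height of the tower and on the constants in the hypotheses.

Block functionals and the functionals $N_i$ are monotone and positively homogeneous. They commute with increasing limits, and their $\sigma$-th powers are subadditive. Suppose that we raise all functions, weights and kernels to the power $\sigma$ and divide all exponents by $\sigma$. Then these functionals, as well as $\vp_i$, $\psi_i$, $\omega$, $L_s$, $R_s$, $\eps$ and $D$, are raised to the power $\sigma$, and discretizing maps remain discretizing. This \emph{power substitution} lets us assume $\sigma=1$ when convenient.

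The first lemma is an iterated form of Landau's resonance theorem.

\begin{lem}\label{L:landau}
Let $X$, $Y$ and $M$ be block functionals with the same tower and the same measure $\mu$, and with exponents $(p_l)$, $(q_l)$ and $(\rho(p_l,q_l))$, respectively. Then, for every weight $v$,
\[
\sup\{Y(vh):X(h)\le1\}=M\big(v\,\mu(\{\cdot\})^{-1/\rho(q_0,p_0)}\big).
\]
\end{lem}

\begin{proof}
Let $d=0$. For $q_0\le p_0$ this is H\"older's inequality and its converse. For $q_0>p_0$ both sides are infinite unless $v=0$ a.e.\ off the atoms, and in that case the claim follows from $\|\cdot\|_{\ell^{q_0}}\le\|\cdot\|_{\ell^{p_0}}$ and from testing on single atoms.

Let $d\ge1$. For $P\in\cP_d$ let $c_P$ be the supremum over functions supported in $P$. The functions $h\chi_P$ can be chosen independently, so the full supremum equals
\[
\sup\big\{\|(c_Px_P)\|_{\ell^{q_d}}:\|(x_P)\|_{\ell^{p_d}}\le1\big\}=\|(c_P)\|_{\ell^{\rho(p_d,q_d)}}.
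\]
Induction on $d$ finishes the proof.
\end{proof}

The next lemma says that a piece of a function supported in an interval may be concentrated at any point of that interval.

\begin{lem}\label{L:block}
Let $X$ be a block functional on $E$. Let $\mathcal B$ be a countable family of disjoint intervals of $E$, and let $t_B\in B$ for $B\in\mathcal B$. If $h$ vanishes outside $\bigcup\mathcal B$, then
\[
X(h)\approx X^\#\Big(\sum_{B\in\mathcal B}X(h\chi_B)\,\chi_{\{t_B\}}\Big).
\]
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$ there is equality. Let $d\ge1$. By monotonicity and subadditivity we may split $\mathcal B$ in two, and assume that either every $B$ or no $B$ lies in a cell of $\cP_d$.

In the first case, apply the induction hypothesis in each cell of $\cP_d$ and take the $\ell^{p_d}$ norm.

In the second case, each $P\in\cP_d$ meets at most two members of $\mathcal B$, one reaching beyond $P$ on the left and one on the right. Hence
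\[
X(h)=\big\|(X(h\chi_P))_P\big\|_{\ell^{p_d}}\approx\big\|(X(h\chi_{P\cap B}))_{P,B}\big\|_{\ell^{p_d}}=\big\|(X(h\chi_B))_B\big\|_{\ell^{p_d}}.
\]
Each $P$ contains at most two of the points $t_B$, so the right side of the assertion is also equivalent to the last expression.
\end{proof}

\begin{lem}\label{L:ortho}
Let $X$ be a block functional on $E$, and let $t_1<t_2<\cdots$ be finitely many points of $E$. For $j\ge0$ put $I_{kj}=\{t\in E:t_{k-j}<t<t_{k+j}\}$, where an inequality is omitted if its index is out of range. Suppose that functions $h_k$ and numbers $a_k\in[0,\infty)$ and $K\ge1$ satisfy
\[
X(h_k)\ge a_k/K,\qquad X(h_k\chi_{E\setminus I_{kj}})\le K2^{-j/K}a_k\quad(j\ge0).
\]
If $\max_kh_k\le h\le(\sum_kh_k^\sigma)^{1/\sigma}$, then $X(h)\approx X^\#(\sum_ka_k\chi_{\{t_k\}})$.
\end{lem}

\begin{proof}
We may assume $\sigma=1$. Denote the right side by $A$. Fix $j\ge1$. As $k$ runs through a residue class modulo $2j$, the intervals $I_{kj}$ are disjoint, and $t_k\in I_{kj}$. Lemma~\ref{L:block}, applied to each class, gives
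\[
X\Big(\sum_kh_k\chi_{I_{kj}\setminus I_{k,j-1}}\Big)\lesssim j\,2^{-j/K}A.
\]
Since $I_{k0}=\emptyset$, summation over $j$ gives $X(h)\lesssim A$.

Now fix $j$ with $K2^{-j/K}\le1/(2K)$. Then $X(h\chi_{I_{kj}})\ge X(h_k\chi_{I_{kj}})\ge a_k/(2K)$. Lemma~\ref{L:block}, applied to each of the $2j$ classes, gives $A\lesssim X(h)$.
\end{proof}

The rest of this section serves the antidiscretization.

\begin{defi}
Let $\cS$ and $\cS'$ be families of intervals, and let $J$ be an interval. We write $\cS\sim\cS'$ on $J$ if, for each member $I$ of either family, $I\cap J$ is covered by boundedly many members of the other family.

For a monotone function $\vp$, let $\cS(\vp)$ be the family of intervals on which $\sup\vp\le2\inf\vp$. For a measure $\alpha$ on $J$, let $\cS(\alpha)$ be the family of subintervals of $J$ whose interior has measure at most $1$.
\end{defi}

The relation $\sim$ is transitive, and it is preserved by the operations $\cup$ and $\sqcap$ on families.

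\begin{lem}\label{L:pull}
Let $\cQ$ and $\cP$ be partitions of intervals $J$ and $J'$. Let $\tau\colon J\to J'$ be non-decreasing and constant on the cells of $\cQ$. Suppose that, for each $Q\in\cQ$, the convex hull $\widehat Q$ of $Q\cup\tau(Q)$ meets at most $K$ cells of $\cQ$. If $\cP\sim\cS$ on $J'$, then $\tau^{-1}\cP\sim\cQ\cup\cS$ on $J$.
\end{lem}

\begin{proof}
Split $\Rp$ into a lower and an upper interval, and consider the cells $Q$ for which $\widehat Q$ meets both. At most $K$ of these cells meet the lower interval, because among $K+1$ of them the hull of the leftmost would meet them all. Likewise, at most $K$ meet the upper interval.

Hence, for any interval $I$, there are at most $4K$ cells whose hull meets both $I$ and its complement. Outside these cells, $s\in I$ if and only if $\tau(s)\in I$.

If $P\in\cP$ is covered by $I_1,I_2,\ldots\in\cS$, then $\tau^{-1}P$ is covered by these intervals and their exceptional cells. Conversely, each $Q$ lies in one set $\tau^{-1}P$. For $I\in\cS$, the set $I\cap J$ is covered by $4K$ cells of $\cQ$ and by the sets $\tau^{-1}P$ with $P\cap I\ne\emptyset$, of which there are boundedly many.
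\end{proof}

\begin{lem}\label{L:gauge}
Let $J=(a,b)$. Let $\vp$ be monotone on $J$ and either positive and finite, or identically $0$, or identically $\infty$. Let $\alpha,\beta$ be locally finite measures on $J$ whose atoms have mass at most $1$. Then, on $J$,
\[
\cS(\lambda[\vp])\sim\cS(\vp),\qquad \cS(\alpha+\beta)\sim\cS(\alpha)\sqcap\cS(\beta),\qquad \cS(\alpha\diamond\beta)\sim\cS(\alpha)\cup\cS(\beta).
\]
The measures $\lambda[\vp]$ and $\alpha\diamond\beta$ are locally finite, with atoms of mass at most $1$.
\end{lem}

\begin{proof}
The last statement is clear. An interval whose interior has measure at most $A$ is a union of at most $1+A/\eta$ intervals whose interiors have measure at most $\eta$. We use this fact freely. It gives the second relation at once. Single points belong to all the families, so it suffices to consider open intervals $I=(x,y)\subset J$.

The first relation is trivial if $\vp\equiv0$ or $\vp\equiv\infty$. Otherwise it follows from
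\[
\frac{\sup_I\vp-\inf_I\vp}{\sup_I\vp}\le\lambda[\vp](I)\le\frac{\sup_I\vp-\inf_I\vp}{\inf_I\vp},
\]
valid when $\overline I\subset J$, and from exhaustion.

For the third relation write $\gamma=\alpha\diamond\beta$ and $d\gamma=h\,d\alpha$. The supremum defining $h$ may be taken over rational $s$, so $h$ is Borel. Since $h\le1$, we have $\cS(\alpha)\subset\cS(\gamma)$. Next let $\beta(I)\le1$. Considering $s\le x$ and $s>x$ separately, we get
\[
h(t)\le e^{-\alpha((x,t))}+\int_{(x,t)}e^{-\alpha((z,t))}\,d\beta(z),\qquad t\in I.
\]
For every $z$ and $\xi\ge0$, the set $\{t>z:\alpha((z,t))\le\xi\}$ has $\alpha$-measure at most $\xi+1$. Hence $\int_{(z,b)}e^{-\alpha((z,t))}d\alpha(t)\le2$, and Tonelli's theorem gives $\gamma(I)\le4$.

Conversely, let $\gamma(I)\le1/20$, and put $z=\inf\{t\in(x,y]:\alpha((t,y))<1\}$. Then $\alpha((z,y))\le1$, so it suffices to show that $\beta((x,z))\le1$. If this fails, there is an interval $B\subset(x,z)$ with $1\le\beta(B)\le2$. For $s\in B$ we have $\alpha((s,y))\ge1$, and therefore the set
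\[
A_s=\{t\in(s,y):\alpha((s,t))\le1\}
\]
satisfies $\alpha(A_s)\ge1$. Put $B_t=\{s\in B:t\in A_s\}$. For $s\in B_t$ we have $\alpha([s,t))\le2$. Letting $s$ decrease in $B_t$, we obtain
\[
h(t)\ge e^{-2}\big(1-e^{-\beta(B_t)}\big)\ge\tfrac1{18}\beta(B_t).
\]
Tonelli's theorem gives $\gamma(I)\ge\frac1{18}\int_B\alpha(A_s)\,d\beta(s)\ge\frac1{18}$, a contradiction.
\end{proof}

\begin{lem}\label{L:anti}
Let $X$ be the block functional of a tower $\cR_1,\dots,\cR_d$ on $J=(a,b)$, with measure $\gamma_0$ and exponents $\rho_0,\dots,\rho_d$. For $1\le l\le d$ let $\gamma_l=\gamma_l'+\delta_b$, where $\gamma_l'$ is a locally finite measure on $J$ with atoms of mass at most $2$, and $\cS(\gamma_l')\sim\cR_l$ on $J$. Then, for every $G_0\in\Mpl$, the functions \eqref{G} satisfy $\|G_d\|_{\rho_d,\gamma_d}\approx X(G_0)$.
\end{lem}

\begin{proof}
Add the cell $\{b\}$ to every $\cR_l$. Lemmas~\ref{L:block} and~\ref{L:ortho} use only the order of the underlying set, so they apply on $(a,b]$ even if $b=\infty$. Let $Y_l$ be the block functional with tower $\cR_{l+1},\dots,\cR_d$, measure $\gamma_l$ and exponents $\rho_l,\dots,\rho_d$. Then $Y_0=X$ and $Y_d=\|\cdot\|_{\rho_d,\gamma_d}$. Fix $l\ge1$, and let $H$ be the operator taking $G_{l-1}$ to $G_l$. It suffices to prove that $Y_l(HG)\approx Y_{l-1}(G)$ for all $G$.

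By hypothesis, a compact subinterval of $J$ meets finitely many cells of $\cR_l$. Moreover, there is an integer $K\lesssim1$ such that each cell has $\gamma_l$-measure at most $K$, and any $K$ consecutive cells in $J$ have total measure at least $1$. For a cell $P\in\cR_l$ we have $Y_l(\chi_P)=\|\chi_P\|_{\rho_l,\gamma_l}\lesssim1$.

Fix $P\in\cR_l$, and put $a_P=\|G\chi_P\|_{\rho_{l-1},\gamma_{l-1}}$ and $h_P=H(G\chi_P)$. The function $h_P$ vanishes to the left of $P$. On the $j$-th cell to the right of $P$, where $j\ge0$, it is at most $e^{2-j/K}a_P$. It vanishes at $b$ if infinitely many cells lie between $P$ and $b$. So the restriction of $h_P$ to the cells at least $j$ steps away from $P$ has $Y_l$-value $\lesssim e^{-j/K}a_P$.

If at least $K$ cells follow $P$ in $J$, let $P'$ be one of the first $K$ of them with $\gamma_l(P')\ge1/K$. Otherwise let $P'=\{b\}$. In both cases $h_P\ge e^{-K(K+1)}a_P$ on $P'$, so $Y_l(h_P)\gtrsim a_P$.

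If some $a_P$ is infinite, both sides are infinite. Otherwise we may assume, by monotone convergence, that $G$ is supported in finitely many cells. Choose $t_P\in P$ in each of them. Lemma~\ref{L:ortho} gives
\[
Y_l(HG)\approx Y_l^\#\Big(\sum_Pa_P\chi_{\{t_P\}}\Big)=Y_{l-1}(G).\qedhere
\]
\end{proof}

\section{Discretization}\label{S:disc}

In this section we consider one chain with kernels in $\TP$, and we use the notation of Definition~\ref{D:disc}. All proofs are written for $\sigma=1$, so that $\eps=1/(6D)$. Theorem~\ref{T:blockform} and Lemma~\ref{L:oinarov} then hold for every $\sigma$ by the power substitution.

For $s\in\Omega_i$ let $M_s$ be the interval $\{L_s\ge\frac13\}\cap\{R_s\ge\frac13\}$. We have $L_s+R_s\ge1$. By monotone convergence,
\begin{equation}\label{quantile}
N_i(e_s\chi_{\{L_s<\eta\}})\le\eta,\qquad N_i(e_s\chi_{\{R_s<\eta\}})\le\eta\qquad(\eta>0).
\end{equation}
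In particular, $\frac13\le N_i(e_s\chi_{M_s})\le1$. We call a subset of $\Omega_i$ \emph{separated} if $\omega(s,s')<\eps$ for any two of its distinct points.

\begin{lem}\label{L:TP}
Let $\sigma=1$, and let $s\le x\le s'$ be points of $\Omega_i$. Then
\begin{gather}
e_sL_{s'}\le De_{s'},\qquad e_{s'}R_s\le De_s,\label{ratio}\\
\min\{e_s,e_{s'}\}\le2De_x,\qquad\omega(s,s')\,e_x\le D(e_s+e_{s'}).\label{between}
\end{gather}
If $\{s_0<\dots<s_j\}$ is separated, then $M_{s_0},\dots,M_{s_j}$ are disjoint and in increasing order, and
\begin{equation}\label{decay}
e_{s_0}\le2^{-j}e_{s_j}\ \text{ on }\{L_{s_j}\ge\tfrac13\},\qquad e_{s_j}\le2^{-j}e_{s_0}\ \text{ on }\{R_{s_0}\ge\tfrac13\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{TP},
\begin{equation}\label{TPe}
e_{s'}(t)\,e_s(t')\le D\,e_s(t)\,e_{s'}(t')\qquad(t\le t').
\end{equation}
Applying $N_i$ in the variable $t\in(0,t']$, or in the variable $t'\in[t,\infty)$, gives \eqref{ratio}. Consequently,
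\[
\min\{e_s,e_{s'}\}\le e_sL_x+e_{s'}R_x\le2De_x,\qquad
\omega(s,s')\,e_x\le(L_{s'}+R_s)\,e_x\le D(e_{s'}+e_s).
\]

Now let $\omega(s,s')<\eps$. Suppose that $e_s(t')>\frac12e_{s'}(t')$ at some $t'$. Then \eqref{TPe} gives $e_{s'}\le2De_s$ on $(0,t']$, so $L_{s'}(t')\le2D\omega(s,s')<\frac13$. This proves the first inequality in \eqref{decay} for $j=1$, and the second is symmetric.

If $L_{s'}(t)\ge\frac13$, it follows that $e_s\le e_{s'}$ on $[t,\infty)$, and so $R_s(t)\le\omega(s,s')<\frac13$. Thus $\{R_s\ge\frac13\}$ lies to the left of $\{L_{s'}\ge\frac13\}$, and $M_s$ lies to the left of $M_{s'}$. Since $L+R\ge1$, we also get $\{L_{s'}\ge\frac13\}\subset\{L_s\ge\frac13\}$ and $\{R_s\ge\frac13\}\subset\{R_{s'}\ge\frac13\}$. So \eqref{decay} follows by iteration.
\end{proof}

We record some consequences for any discretizing map $\tau_i$. Since $t_Q\in M_{s_Q}$, the map $Q\mapsto t_Q$ is strictly increasing, so the cells are the level sets of $\tau_i$. If $y\in Q$, and $x\in Q$ lies between $s_Q$ and $y$, then \eqref{between} gives
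\begin{equation}\label{local}
\frac1{2D}\min\{e_{s_Q},e_y\}\le e_x\le\frac D{\eps^2}(e_{s_Q}+e_y),\qquad\text{where}\quad N_i(\min\{e_{s_Q},e_y\})\ge\eps^2.
\end{equation}
Let $Q_1<Q_2<\cdots$ be finitely many cells, with marked points $s_k$ and values $t_k$. For $x\in Q_k$ and $j\ge1$,
\begin{equation}\label{tail}
e_x\le6D\,2^{-j}e_{s_{k+j}}\ \text{ on }[t_{k+j},\infty),\qquad e_x\le6D\,2^{-j}e_{s_{k-j}}\ \text{ on }(0,t_{k-j}],
\end{equation}
whenever the index is in range. Indeed, on $[t_{k+j},\infty)$ we have $e_x\le3De_{s_{k+1}}$ by \eqref{ratio}, and $e_{s_{k+1}}\le2^{1-j}e_{s_{k+j}}$ by \eqref{decay}.

\begin{thm}\label{T:blockform}
Discretizing maps $\tau_1,\dots,\tau_m$ exist. Choose any such maps. For $0\le i\le m$ let $X_i$ be the block functional on $\Omega_{i+1}$ with measure $\mu_i$, exponents $p_i,\dots,p_m$, and the tower formed by the level sets of
\[
\tau_{i+1},\quad\tau_{i+2}\circ\tau_{i+1},\quad\dots,\quad\tau_m\circ\dots\circ\tau_{i+1}.
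\]
Then
\[
N_i(h)\approx X_i(w_i\vp_{i+1}h)
\]
if $w_ih=0$ $\mu_i$-a.e.\ on $\{\vp_{i+1}=\infty\}$, and $N_i(h)=\infty$ otherwise.
\end{thm}

\begin{proof}
We use downward induction. The assertion about $N_m$ is trivial. Assume it for $N_i$, where $i\ge1$. Let $\nu$ be the restriction of $\mu_i$ to $\{w_i\vp_{i+1}>0\}$. Then $N_i(h)=0$ if and only if $h=0$ $\nu$-a.e. Since $0<N_i(e_s\chi_{M_s})<\infty$, each $M_s$ has positive $\nu$-measure and meets $\Omega_{i+1}$.

\emph{Step 1: existence of $\tau_i$.} Let $S\subset\Omega_i$ be a maximal separated set. The intervals $M_s$, $s\in S$, are disjoint and $\nu$ is $\sigma$-finite, so $S$ is countable. For $s\in S$ let $Q_s^+$ be the set of all $y\in\Omega_i\cap[s,\infty)$ such that
\[
S\cap(s,y]=\emptyset\qquad\text{and}\qquad\omega(s,x)\ge\eps^2\ \text{ for all }x\in\Omega_i\cap[s,y].
\]
Define $Q_s^-$ symmetrically.

These sets cover $\Omega_i$. Indeed, let $y\in\Omega_i\setminus S$. By maximality, $\omega(s,y)\ge\eps$ for some $s\in S$, say $s<y$. By \eqref{between}, $\omega(x,x')\ge\eps/(2D)\ge\eps^2$ for all $x,x'\in\Omega_i\cap[s,y]$. On the other hand, if $s_{-j}<\dots<s_j$ belong to $S$, then \eqref{decay} gives $\min\{e_{s_{-j}},e_{s_j}\}\le2^{-j}e_{s_0}$ everywhere, so $\omega(s_{-j},s_j)\le2^{-j}$. Hence $S\cap[s,y]$ is finite, and $y\in Q_{s'}^+$ for its largest element $s'$.

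For $s'<s$, the only possible overlap between $Q_{s'}^\pm$ and $Q_s^\pm$ is $Q_{s'}^+\cap Q_s^-$. It can be nonempty only if $s'$ immediately precedes $s$ in $S$, and then it is an initial part of $Q_s^-$ not containing $s$. Remove it from $Q_s^-$. The sets $Q_s^-\cup Q_s^+$ now form a partition with properties (a) and (b). Choosing $t_Q\in M_{s_Q}\cap\Omega_{i+1}$ gives (c).

From now on $\tau_i$ is any discretizing map. We write $k=k_i$, $T=T_i$, $p=p_{i-1}$ and $\mu=\mu_{i-1}$, and we absorb $w_{i-1}$ into $h$.

\emph{Step 2: the complement of $\Omega_i$.} If $\vp_i(s)=0$, then $k(\cdot,s)=0$ $\nu$-a.e. By Tonelli's theorem, $T(h\chi_{\{\vp_i=0\}})=0$ $\nu$-a.e. So the values of $h$ on $\{\vp_i=0\}$ do not matter.

Suppose that $\{h>0,\ \vp_i=\infty\}$ has positive $\mu$-measure. By Tonelli's theorem there is $t_0$ such that
\[
A=\{s:h(s)>0,\ \vp_i(s)=\infty,\ k(t_0,s)>0\}
\]
has positive measure. For almost every $s\in A$, both $A\cap(0,s]$ and $A\cap[s,\infty)$ have positive measure. Fix such an $s$. By \eqref{TP},
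\[
k(t_0,x)\,k(t,s)\le D\,k(t_0,s)\,k(t,x)
\]
if $t\ge t_0$ and $x\ge s$, and also if $t\le t_0$ and $x\le s$. Hence $Th\ge c\,k(\cdot,s)$ for some $c>0$, and $N_{i-1}(h)=\infty$.

It remains to treat $h$ supported in $\Omega_i$. For a cell $Q$ put $a_Q=\|\vp_ih\chi_Q\|_{p,\mu}$ and
\[
h_Q(t)=T(h\chi_Q)(t)=\big\|x\mapsto e_x(t)\,\vp_i(x)h(x)\chi_Q(x)\big\|_{p,\mu}.
\]

\emph{Step 3: one cell.} We claim that $N_i(h_Q)\approx a_Q$. If $h\chi_Q$ is supported between $s_Q$ and some $y\in Q$, this follows from \eqref{local}. By monotone convergence it holds when $h\chi_Q$ is supported on one side of $s_Q$. Adding the two sides proves the claim.

\emph{Step 4: all cells.} By Step 3 and monotone convergence, we may assume that $h$ is supported in finitely many cells and that all $a_Q$ are finite. We have $\max_Qh_Q\le Th\le\sum_Qh_Q$. All these functions have finite $N_i$, so $N_i\approx X_i(w_i\vp_{i+1}\,\cdot\,)$ on them and on their restrictions. Step 3 and \eqref{tail} show that the functions $w_i\vp_{i+1}h_Q$ and the points $t_Q$ satisfy the hypotheses of Lemma~\ref{L:ortho}. Therefore
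\[
N_{i-1}(h)=N_i(Th)\approx X_i^\#\Big(\sum_Qa_Q\chi_{\{t_Q\}}\Big)=X_{i-1}(\vp_ih).\qedhere
\]
\end{proof}

For kernels of Hardy or Copson type, the cells can be described through $\vp_i$ and $\psi_i$. In this case $\Omega_i$ is an interval, because $\vp_i$ is monotone.

\begin{lem}\label{L:oinarov}
Let $k_i$ be of Hardy or Copson type, and let $\cQ$ be the partition belonging to a discretizing map $\tau_i$. Then $\cQ\sim\cS(\vp_i)\cup\cS(\psi_i)$ on $\Omega_i$. For each $Q\in\cQ$, the convex hull $\widehat Q$ of $Q\cup\{t_Q\}$ meets boundedly many cells.
\end{lem}

\begin{proof}
By reflection we may assume that the kernel is of Hardy type. We drop the index $i$ from $k$, $\vp$ and $\psi$; the last two are non-increasing. It suffices to show that each $\widehat Q$ is covered by boundedly many members of $\cS=\cS(\vp)\cup\cS(\psi)$, and that each member of $\cS$ contains at most two marked points. Such a member then meets at most four cells.

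Let $s\in\Omega_i$ and $s\le x\le y$. By \eqref{Oin},
\[
k(x,s)\psi(x)\le\vp(s),\qquad R_s(y)\,\vp(s)\le D\big(k(x,s)\psi(y)+\vp(x)\big).
\]
With $c=\eps^2/(2D)$, it follows that
\begin{equation}\label{dich}
R_s(y)\ge\eps^2\quad\Longrightarrow\quad\vp(x)\ge c\,\vp(s)\ \text{ or }\ \psi(y)\ge c\,\psi(x).
\end{equation}
Since $e_y$ vanishes on $(0,y)$, we have $\omega(s,y)\le R_s(y)$ for $y\in\Omega_i$, and also $t_Q\ge s_Q$. Hence $R_{s_Q}(y)\ge\eps^2$ for $y\in\widehat Q\cap[s_Q,\infty)$, and $R_s(s_Q)\ge\eps^2$ for $s\in\widehat Q\cap(0,s_Q]$.

Split $\widehat Q\cap[s_Q,\infty)$ into the interval where $\vp\ge c\vp(s_Q)$ and the rest. On the rest, $\inf\psi\ge c\sup\psi$ by \eqref{dich}. Split $\widehat Q\cap(0,s_Q]$ into the interval where $c\psi\le\psi(s_Q)$ and the rest. On the rest, $\inf\vp\ge c\sup\vp$ by \eqref{dich}. Each of these four intervals is covered by boundedly many members of $\cS$.

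If points $x<y$ of $\Omega_i$ lie in a member of $\cS(\vp)$, then $e_x\ge e_y/2$. So they cannot both be marked.

Suppose that a member of $\cS(\psi)$ contains three marked points. Let $y$ be the largest, and let $x$ be any of the three. By \eqref{Oin},
\[
\max\{k(y,x)\chi_{[y,\infty)},\,k(\cdot,y)\}\le k(\cdot,x)\le D\big(k(y,x)\chi_{[x,\infty)}+k(\cdot,y)\big).
\]
The second inequality gives $\vp(x)\le3D\max\{k(y,x)\psi(y),\vp(y)\}$. By the first, either $e_x\ge e_y/(3D)$, or $0<\psi(y)<\infty$ and $e_x\ge\chi_{[y,\infty)}/(3D\psi(y))$. The same alternative holds for two of the three points. For these two, $\omega\ge1/(3D)>\eps$, which contradicts (a).
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:discrete}]
Put $v=w_0\vp_1$ and $\wt v=\wt w_0\wt\vp_1$. We apply Theorem~\ref{T:blockform} to both chains.

Suppose that $\wt v/v=\infty$ on a set of positive measure. Then the right side of the assertion is infinite. Moreover, there is a set $A$ of finite positive measure with one of the following two properties. Either $v=0<\wt v$ on $A$, and then $N_0(\chi_A)=0<\wt N_0(\chi_A)$. Or $\wt v=\infty$ on $A$, $v$ is bounded on $A$, and $A$ lies in one cell of the finest partition of $X_0$; then $N_0(\chi_A)<\infty=\wt N_0(\chi_A)$. In both cases $C=\infty$.

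Otherwise, let $E\subset\Omega$ be the set where both $v$ and $\wt v$ are positive and finite. Almost everywhere outside $E$ we have $v=\infty$ or $\wt v=0$. So $g=0$ a.e.\ outside $E$, and $\wt N_0(f)=\wt N_0(f\chi_E)$ whenever $N_0(f)<\infty$. Substituting $h=vf$, we obtain
\begin{equation}\label{reduced}
C\approx\sup\big\{Y(\chi_E\,\wt v\,h/v):X(h)\le1\big\}.
\end{equation}
Here $X$ and $Y$ are the block functionals on $\Omega$ with measure $\mu$, towers $(\cP_i)$ and $(\wt\cP_j)$, and exponents $(p_i)$ and $(q_j)$.

Let $X'$ and $Y'$ be the block functionals of the tower \eqref{R} whose exponents at the level $l=i(n+1)+j$ are $p_i$ and $q_j$, respectively. Consecutive levels with equal exponents can be merged, so $X'=X$.

We show by induction on $i=0,\dots,m$ that $Y(h)\approx Y'(h)$ for $h$ supported in a cell $P$ of $\cP_{i+1}$. For $i=0$ there is equality, because inside $P$ the partitions $\cR_1,\dots,\cR_n$ are the traces of $\wt\cP_1,\dots,\wt\cP_n$. For $i\ge1$, let $B$ run through the cells of $\cP_i$ contained in $P$. Lemma~\ref{L:block} and the induction hypothesis give
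\[
Y(h)\approx Y^\#\Big(\sum_BY(h\chi_B)\,\chi_{\pi_i(B)}\Big)\approx Y^\#\Big(\sum_BY'(h\chi_B)\,\chi_{\pi_i(B)}\Big)=Y'(h).
\]
The last equality holds because \eqref{R} groups the cells $B$ exactly as the partitions $\wt\cP_j$ group the points $\pi_i(B)$.

The case $i=m$ says that $Y\approx Y'$. So we may replace $X,Y$ by $X',Y'$ in \eqref{reduced}, and Lemma~\ref{L:landau} gives $C\approx X_{\cR}(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The interval $\Omega$ consists of the maximal regular intervals and boundedly many points, and $g\in\{0,\infty\}$ outside $\Omega$. So Theorem~\ref{T:discrete} gives
\[
C\approx\sum_JX_{\cR}(g\chi_J)+\|g\chi_Z\|_{\rho_0,\mu}.
\]
Fix $J=(a,b)$. By Lemma~\ref{L:anti}, applied to the traces of the partitions on $J$, it suffices to show that $\cR_l\sim\cS(\gamma_l-\delta_b)$ on $J$ for $1\le l\le d$.

Put $\cS_i=\cS(\vp_i)\cup\cS(\psi_i)$. For $1\le k\le i\le m$, the level sets of $\tau_i\circ\dots\circ\tau_k$ form a family equivalent to $\cS_k\cup\dots\cup\cS_i$ on $\Omega_k$. For $k=i$ this is Lemma~\ref{L:oinarov}, and the step from $k+1$ to $k$ follows from Lemmas~\ref{L:oinarov} and~\ref{L:pull}. Taking $k=1$ and using Lemma~\ref{L:gauge}, we get, on $J$,
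\[
\cP_i\sim\cS_1\cup\dots\cup\cS_i\sim\cS(\alpha_i),\qquad\text{and likewise}\qquad\wt\cP_j\sim\cS(\beta_j).
\]
Trivially $\cP_{m+1}\sim\cS(\alpha_{m+1})$. This settles the levels with $j=0$. For $i=0$ and $j\ge1$ we have $\cR_l=\cP_1\sqcap\wt\cP_j\sim\cS(\alpha_1+\beta_j)$. For $i,j\ge1$, Lemma~\ref{L:pull} with $\tau=\pi_i$ gives $\pi_i^{-1}\wt\cP_j\sim\cP_i\cup\wt\cP_j$. Therefore, by Lemma~\ref{L:gauge},
\[
\cR_l\sim\cS(\alpha_{i+1})\sqcap\big(\cS(\alpha_i)\cup\cS(\beta_j)\big)\sim\cS(\alpha_{i+1}+\alpha_i\diamond\beta_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:GPU}]
Apply Theorem~\ref{T:main} with $m=n=1$, $(p_0,p_1)=(1,p)$ and $(q_0,q_1)=(r,q)$. Then $\vp_1=W^{1/p}$, $\wt\vp_1=U^{1/q}$ and $g=v^{1/r}U^{1/q}W^{-1/p}$. Apart from $\delta_\infty$, the measures $\gamma_1,\gamma_2,\gamma_3$ are $\alpha+\beta$, $\alpha$ and $\theta\,dt$. Since
\[
e^{-\alpha([s,t))}=\Big(\frac{W(s)}{W(t)}\Big)^{\frac1p},\qquad e^{-\beta([s,t))}=\Big(\frac{U(t)}{U(s)}\Big)^{\frac1q},
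\]
we find $G_1=W^{-1/p}U^{1/q}V_r$ on $\Rp$, $G_1(\infty)=0$ and $G_2=F$. The asserted expression is $\|G_3\|_{\rho_3,\gamma_3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:single}]
Apply Theorem~\ref{T:discrete} with $m=0$, $n=1$, $p_0=p$ and $(q_0,q_1)=(1,q)$. Here $g=\vp$. So it is necessary that $\vp<\infty$ a.e., and in that case
\[
C\approx\|(c_Q)\|_{\ell^\rho},\qquad c_Q=\|\vp\chi_Q\|_{p',\mu},\qquad\rho=\rho(p,q),
\]
where $Q$ runs through the cells of a discretizing map for $k$. We must show that $\|(c_Q)\|_{\ell^\rho}\approx\|\vp^*/\kappa\|_{\rho,\kappa^q\nu}$. The only relation between $p'$, $q$ and $\rho$ that we use is $\rho>q$. So, by the power substitution, we may assume $\sigma=1$.

Put $u_Q=\sup_{x\in Q}e_x$, so that $\kappa=\sup_Qu_Q$. These functions are $\nu$-measurable, since their upper level sets are projections of Borel sets. By \eqref{local} and monotone convergence, $\|u_Q\|_{q,\nu}\lesssim1$. Applying \eqref{tail} to finite families of cells and summing geometric series, we get
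\begin{equation}\label{sum}
\sum_Qu_Q^\eta\le c(\eta,D)\,\kappa^\eta\qquad(\eta>0).
\end{equation}

\emph{Upper bound.} By Tonelli's theorem, for $\nu$-a.e.\ $t$ the function $k(t,\cdot)$ vanishes $\mu$-a.e.\ on $\{\vp=0\}$. Hence $\vp^*\le\sum_Qc_Qu_Q$ $\nu$-a.e. If $\rho=\infty$, then \eqref{sum} gives $\vp^*/\kappa\lesssim\sup_Qc_Q$. If $\rho<\infty$, then \eqref{sum} with $\eta=1-q/\rho$ gives $\vp^*\lesssim\kappa^{\eta}\sup_Qc_Qu_Q^{q/\rho}$. Therefore
\[
\int(\vp^*/\kappa)^\rho\kappa^q\,d\nu\lesssim\sum_Qc_Q^\rho\int u_Q^q\,d\nu\lesssim\sum_Qc_Q^\rho.
\]

\emph{Lower bound.} In each cell $Q$ choose a point $y$. Let $c_Q'$ be the $L^{p'}(\mu)$ norm of $\vp$ over the part of $Q$ between $s=s_Q$ and $y$, endpoints included. The supremum of $c_Q'$ over $y$ is at least $c_Q/2$. Put $v=\min\{e_s,e_y\}$. By \eqref{local}, $\vp^*\ge c_Q'v/(2D)$. With $\eta=\eps^2/4$, let
\[
A_Q=\{L_s\ge\eta\}\cap\{R_s\ge\eta\}\cap\{v\ge\eta e_s>0\}.
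\]
By \eqref{quantile}, $\|v\chi_{A_Q}\|_{q,\nu}\ge\eps^2-3\eta=\eta$. By \eqref{ratio},
\[
v\le e_s\le\kappa\le\frac D\eta\,e_s\le\frac D{\eta^2}\,v\qquad\text{on }A_Q.
\]
So $\vp^*/\kappa\gtrsim c_Q'$ on $A_Q$, and $\int_{A_Q}\kappa^q\,d\nu\gtrsim1$. On $A_Q$ we also have $0<\kappa<\infty$ and $u_Q\gtrsim\kappa$, so the sets $A_Q$ have bounded overlap by \eqref{sum}. It follows that
\[
\|(c_Q')\|_{\ell^\rho}\lesssim\|\vp^*/\kappa\|_{\rho,\kappa^q\nu}.
\]
Taking the supremum over the choices of the points $y$ completes the proof.
\end{proof}

\end{document}
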